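\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sU}{\mathsf U}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\allowdisplaybreaks

\begin{document}
\title{The dynamical algebra $A_{q,p;\la}(\widehat\g,V)$ as an elliptic current algebra\\ for an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the elliptic Ding--Frenkel correspondence for every simple Lie algebra $\g$, including the exceptional ones, at arbitrary level. To a finite-dimensional irreducible module $V$ of $U_q(\widehat\g)$ we attach an algebra defined by a dynamical relation $RLL=LLR^*$. Under a mild condition on $V$, satisfied by all fundamental modules, we show that it is the elliptic current algebra $U_{q,p}(\widehat\g)$ extended by free central generators, and that the Gauss decomposition of $L$ returns the currents. The main step is an explicit gauge transformation, an infinite product of rank one factors, after which the universal dynamical R-matrix has a Gauss decomposition into elliptic half currents. All statements are about formal power series in the multiplicative dynamical variables.
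\end{abstract}

\section{Introduction}
A quantum affine algebra can be presented by currents [1,2] or by ``$RLL=LLR$'' relations [3]. Ding and Frenkel [4] passed from the second presentation to the first in type $A$ by a Gauss decomposition, and Jing, Liu and Molev [5] did so in types $B,C,D$. For an arbitrary simple Lie algebra $\g$ and an arbitrary auxiliary module, ``RLL'' presentations were obtained for Yangians in [6] and for $U_q(\g)$ in [7]. When the R-matrix is elliptic, a central element makes the moduli on the two sides different. This gives the relation $RLL=LLR^*$ of Foda et al.\ [8].

For face models the relation is dynamical [9]. Its currents were studied for $\widehat{sl}_2$ by Enriquez and Felder [10] and by Konno [11]. Hou and Yang [12] showed that the dynamical relation $RLL=LLR^*$ for $\widehat{gl}_2$ implies elliptic current relations, which at level one are those of the screening currents of the q-Virasoro algebra. Jimbo, Konno, Odake and Shiraishi [13] defined the current algebra $U_{q,p}(\widehat\g)$ for every $\g$ and built an $L$-operator from it for $\widehat{sl}_2$. Kojima and Konno [14] studied $\widehat{sl}_N$ and $A_2^{(2)}$. The strongest result we know of is Konno's isomorphism [15] between the two presentations for $\widehat{gl}_N$ and its vector representation. In type $B$ the existence of an $L$-operator was taken as an assumption in [16].

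A second source of $L$-operators is the quasi-Hopf twist [17--19]. It gives a universal dynamical R-matrix for every $\g$, whose images include the Jimbo--Miwa--Okado face weights of types $A,B,C,D$ [20]. Its relation to the currents was left open in [13], even for $\widehat{sl}_2$. In section 4 of that paper the two $L$-operators are expected to agree after some change of basis.

Here we prove the following for every simple $\g$, with the central element left free.
\begin{itemize}
\item There is an explicit change of basis after which the universal dynamical R-matrix has a Gauss decomposition into elliptic half currents (Proposition 2).
\item For every aperiodic irreducible module $V$, the algebra defined by $RLL=LLR^*$ is isomorphic to $U_{q,p}(\widehat\g)$ with free central generators adjoined (Proposition 3).
\item Under this isomorphism the Gauss components of $L^\pm$ give the elliptic currents (Proposition 4).
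\end{itemize}
Thus the result of [12] becomes an isomorphism theorem in all untwisted types. As in [18], the coefficients are power series in $q^{2(\la,\al_0)},\dots,q^{2(\la,\al_l)}$. For the vector representation in type $A$, Konno [15] works with a different coefficient ring, which keeps the finite dynamical variables meromorphic.

Several ingredients come from earlier work. Our rank one factors are essentially the dynamical Weyl group operators of Etingof and Varchenko [21]. Lemma 1 and its iteration are the wall-crossing mechanism used in [21--23] for difference operators commuting with the qKZ operators. Twisting by the real-root factor of the universal R-matrix goes back to Khoroshkin and Tolstoy [24]. Dividing an abstract $L$-operator by the universal one to extract the center follows [6,7], and reduction to the trigonometric case is also the strategy of [15].

Section 2 recalls the elliptic currents. Section 3 gives the Gauss decomposition of the universal dynamical R-matrix. Section 4 defines the ``RLL'' algebra and states the isomorphism and the Ding--Frenkel formulas. Section 5 lists what remains open. The proofs are in the appendices.

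\section{Algebra of elliptic currents}
\subsection{The quantum affine algebra}
The ground field $\kk$ is the algebraic closure of $\mathbb C(q)$. Let $\g$ have rank $l$, root lattice $\bar Q$ and weight lattice $\bar P$. Let $\al_0,\dots,\al_l$ be the simple roots of the untwisted affine algebra $\widehat\g$. They span the lattice $Q=\bar Q\oplus\Z\delta$ and the cone $Q^+$. We write $\eta=\bar\eta+n\delta$ and $\bar Q^+=\bar Q\cap Q^+$. Short roots have square length $2$. Put
$$b_{ij}=(\al_i,\al_j),\qquad q_i=q^{b_{ii}/2},\qquad \kappa_i=q_i-q_i^{-1},\qquad \rho^{ij}_m=\frac{q^{mb_{ij}}-q^{-mb_{ij}}}{m}.$$

The algebra $U=U_q(\widehat\g)=\bigoplus_{\eta\in Q}U_\eta$ has generators $e_i,f_i$ $(0\le i\le l)$ and $t_\mu$ $(\mu\in\bar P\oplus\Z\delta)$. We set $t_i=t_{\al_i}$ and $\ga=t_\delta=q^c$. The relations are $t_\mu t_{\mu'}=t_{\mu+\mu'}$, $t_\mu ut_\mu^{-1}=q^{(\mu,\eta)}u$ for $u\in U_\eta$, $[e_i,f_j]=\delta_{ij}(t_i-t_i^{-1})/\kappa_i$, and the q-Serre relations. The coproduct is
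$$\Delta(e_i)=e_i\ot1+t_i\ot e_i,\qquad \Delta(f_i)=f_i\ot t_i^{-1}+1\ot f_i,\qquad\Delta(t_\mu)=t_\mu\ot t_\mu .$$
The opposite coproduct is $\Delta'$ and the antipode is $S$.

By [1,2], $U$ is also generated by the $t_\mu$, the coefficients of $x_i^\pm(z)=\sum_n x^\pm_{i,n}z^{-n}$, and elements $a_{i,m}$, where $1\le i\le l$ and $m\ne0$. In terms of the generators of [2], $a_{i,m}=\kappa_i\ga^{m/2}h_{i,m}$. With $\delta(z)=\sum_{n\in\Z}z^n$, the relations are
\begin{align}
&[a_{i,m},a_{j,n}]=\delta_{m+n,0}\,\rho_m^{ij}(\ga^m-\ga^{-m}),\label{aa}\\
&[a_{i,m},x_j^\pm(z)]=\pm\rho_m^{ij}\ga^{(m\mp|m|)/2}z^mx_j^\pm(z),\label{ax}\\
&[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{\kappa_i}\Big\{\delta\Big(\frac{\ga w}z\Big)t_ie^{\sum_{m>0}a_{i,m}z^{-m}}-\delta\Big(\frac{\ga z}w\Big)t_i^{-1}e^{-\sum_{m>0}a_{i,-m}w^m}\Big\},\label{xpm}\\
&(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),\label{xx}\\
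&\mathop{\rm Sym}_{z_1,\dots,z_r}\sum_{k=0}^r(-1)^k{r\brack k}_{q_i}x_i^\pm(z_1)\cdots x_i^\pm(z_k)x_j^\pm(w)x_i^\pm(z_{k+1})\cdots x_i^\pm(z_r)=0,\label{serre}
\end{align}
where in the last line $i\ne j$ and $r=1-2b_{ij}/b_{ii}$.

\subsection{The elliptic currents}
The dynamical variables are indeterminates $y_i=q^{2(\la,\al_i)}$, $0\le i\le l$. We write $y^\nu=q^{2(\la,\nu)}$, and $\m$ always denotes the ideal generated by the $y_i$. The shift $\la\to\la+h^{(k)}$ is the substitution $y^\nu\to y^\nu t_\nu^2$, with $t_\nu$ in the $k$-th tensor factor. The two nomes are
$$p^*=y^\delta,\qquad p=p^*\ga^2 .$$
From now on, sums over $m$ run over $m>0$. Put $n_m(s)=s^m/(1-s^m)$ and
\begin{align*}
E_i(z;s)&=\exp\Big(-\sum_mn_m(s)(\ga z)^ma_{i,-m}\Big)x_i^+(z)=\sum_nE_{i,n}(s)z^{-n},\\
F_i(z;s)&=x_i^-(z)\exp\Big(\sum_mn_m(s)(\ga z)^{-m}a_{i,m}\Big)=\sum_nF_{i,n}(s)z^{-n}.
\end{align*}
The elliptic currents of [13] are $E_i(z)=E_i(z;p^*)$, $F_i(z)=F_i(z;p)$ and
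$$H_i^+(z)=t_i^{-1}\exp\Big(-\sum_m\frac{(\ga z)^ma_{i,-m}}{1-p^{*m}}\Big)\exp\Big(\sum_m\frac{p^{*m}z^{-m}a_{i,m}}{1-p^m}\Big),\qquad H_i^-(z)=t_i^2H_i^+(p^*z).$$
Let $\theta(u;s)=(u;s)_\infty(s/u;s)_\infty$ and
$$\phi_{ij}(u;s)=\frac{(sq^{b_{ij}}u;s)_\infty}{(sq^{-b_{ij}}u;s)_\infty},\qquad \Xi_{ij}(u;s)=q^{-b_{ij}}\frac{\theta(q^{b_{ij}}u;s)}{\theta(q^{-b_{ij}}u;s)},$$
expanded first in $s$ and then in $u$.

\head{Proposition 1} ([13]; compare [15]). {\it For $m>0$ the currents satisfy
\begin{align}
&[a_{i,m},E_j(z)]=\rho_m^{ij}\frac{1-p^m}{1-p^{*m}}z^mE_j(z),\qquad [a_{i,-m},E_j(z)]=\rho_m^{ij}(\ga z)^{-m}E_j(z),\label{aE}\\
&[a_{i,m},F_j(z)]=-\rho_m^{ij}(\ga z)^mF_j(z),\qquad [a_{i,-m},F_j(z)]=-\rho_m^{ij}\frac{1-p^{*m}}{1-p^m}z^{-m}F_j(z),\label{aF}\\
&[E_i(z),F_j(w)]=\frac{\delta_{ij}}{\kappa_i}\big\{\delta(\ga w/z)H_i^-(z)-\delta(\ga z/w)H_i^+(z)\big\}.\label{EF}
\end{align}
They also satisfy (\ref{xx}) and (\ref{serre}), with each monomial $x_{i_1}^\pm(u_1)\cdots x^\pm_{i_k}(u_k)$ replaced by
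\begin{equation}
\prod_{a<b}\phi_{i_ai_b}\Big(\frac{u_b}{u_a};p^*\Big)E_{i_1}(u_1)\cdots E_{i_k}(u_k)\quad\mbox{or}\quad\prod_{a<b}\phi_{i_ai_b}\Big(\frac{u_b}{u_a};p\Big)^{-1}F_{i_1}(u_1)\cdots F_{i_k}(u_k)\label{mon}
\end{equation}
respectively. Together with (\ref{aa}) and the relations involving $t_\mu$, these are defining relations of the complete algebra $U[[y_0,\dots,y_l]]$. They imply
\begin{align}
&H_i^+(z)E_j(w)=\Xi_{ij}(z/w;p^*)E_j(w)H_i^+(z),\nonumber\\
&H_i^+(z)F_j(w)=\Xi_{ij}(\ga z/w;p)^{-1}F_j(w)H_i^+(z),\label{HH}\\
&H_i^+(z)H_j^+(w)=\frac{\Xi_{ij}(z/w;p^*)}{\Xi_{ij}(z/w;p)}H_j^+(w)H_i^+(z).\nonumber
\end{align}}

Appendix A checks this in our normalization. The algebra $U_{q,p}(\widehat\g)$ is obtained from $U[[y]]$ by adjoining operators that shift $\la$. As in [15], we omit the fractional powers of $z$ that are used in [11--13].

\section{The universal dynamical R-matrix}
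\subsection{The R-matrix}
The symbol $q^T$ acts on a product of vectors of weights $\mu_1,\mu_2$ by $q^{(\mu_1,\mu_2)}$. The symbol $D=D(\la)$ acts on a vector of weight $\mu$ by $q^{(\mu,\mu)}y^\mu$. For $u\in U_\eta$ and $u'\in U_{\eta'}$ this means
$$q^T(u\ot u')q^{-T}=ut_{\eta'}\ot t_\eta u',\qquad DuD^{-1}=y^\eta t_\eta ut_\eta .$$
Let $\cS_\pm$ be the ring of formal sums
$$X=\sum_{\nu\in Q^+,\ \nu\pm\eta\in Q^+}y^\nu X_{\nu,\eta},\qquad X_{\nu,\eta}\in U_\eta\ot U_{-\eta},$$
and let $\cS=\cS_+\cap\cS_-$. We call $\eta$ the degree. The part of degree $\eta$ is $X_\eta$, and the sum of the parts with $\bar\eta=\al$ is $X_{[\al]}$. The flip $X\mapsto X^{21}$ exchanges $\cS_+$ and $\cS_-$, and $D_1\cS_+D_1^{-1}=\cS_-$. The product $D_1D_2q^{2T}$ commutes with $\cS_\pm$. We use two known results.

\head{(a) The product formula} ([24,25]; for these conventions see [26, section 2]). The universal R-matrix is $\cR=\Theta q^{-T}$, where $\Theta=1-\sum_i\kappa_ie_i\ot f_i+\cdots$ has degrees in $Q^+$. Both $\cR^+=\cR$ and $\cR^-=(\cR^{21})^{-1}$ satisfy $\Delta'(a)\cR^\pm=\cR^\pm\Delta(a)$.

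There is an infinite reduced word $i_1,i_2,\dots$ such that, with $w_n=s_{i_1}\cdots s_{i_n}$, the roots $\beta_n=w_{n-1}\al_{i_n}$ run through all $\al+k\delta$ with $\al$ a positive root of $\g$ and $k\ge0$. Let $T_i$ be Lusztig's automorphisms as in [2]. For $\beta=\beta_n$, let $U_\beta$ be the image under $T_{i_1}^{-1}\cdots T_{i_{n-1}}^{-1}$ of the copy of $U_{q_{i_n}}(sl_2)$ at the node $i_n$. Its generators $e_\beta$ and $f_\beta$ are polynomials in the $e_i$ and in the $f_i$ respectively. It has its own transported coproduct $\Delta_\beta$ and R-matrix $\Theta_\beta q^{-T}$. Then
$$\Theta=\Theta_+\Theta_0\Theta_-,\qquad\Theta_+=\Theta_{\beta_1}\Theta_{\beta_2}\cdots,\qquad \Theta_0=\exp\Big(-\sum_m\omega_m\Big),\qquad\omega_m=\sum_{i,j=1}^l(\rho_m^{-1})^{ij}a_{i,m}\ot a_{j,-m},$$
and $\Theta_-$ is a similar product over the roots $-\al+k\delta$, $k>0$. Put $C=q^T\Theta q^{-T}$, and define $C_\beta,C_0,C_-$ in the same way. The root vectors for $\pm\al_i+k\delta$ are Drinfeld generators up to Cartan factors, which gives
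\begin{equation}
(\Theta_+^{21})_{[-\al_i]}=-\kappa_i\sum_{n\le0}x^-_{i,n}\ot x^+_{i,-n},\qquad (C_-)_{[-\al_i]}=-\kappa_i\sum_{n>0}x^-_{i,n}\ot x^+_{i,-n}.\label{first}
\end{equation}
Finally $\Delta'(T_i^{-1}a)\Theta_{\al_i}=\Theta_{\al_i}(T_i^{-1}\ot T_i^{-1})\Delta'(a)$ by [27]. Put $\Theta_{\le n}=\Theta_{\beta_1}\cdots\Theta_{\beta_n}$. Iteration gives
\begin{equation}
\Delta'(a)\Theta_{\le n}=\Theta_{\le n}\Delta'_\beta(a)\qquad(a\in U_\beta,\ \beta=\beta_{n+1}).\label{partial}
\end{equation}

\head{(b) The twistor} ([18, section 2.2]; their $\la-\rho$ is our $\la$). The element
$$J(\la)=\cdots(D_1^2C^{-1}D_1^{-2})(D_1C^{-1}D_1^{-1})\in\cS$$
has degrees in $Q^+$, has $J_0=1$, and is sent to $1$ by the counit in either factor. It satisfies
\begin{align}
&JD_1C=D_1J,\label{abrr}\\
&J_{12}(\la)\,(\Delta\ot\id)J(\la)=J_{23}(\la+h^{(1)})\,(\id\ot\Delta)J(\la).\label{coc}
\end{align}
The same holds for the twistor $J_\beta$ of $U_\beta$, which is a power series in $y^\beta$.

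\medskip
For $G(\la)\in1+\m U_0[[y]]$, the gauge transform
$$J^G=G_1(\la)G_2(\la+h^{(1)})\,J\,\Delta(G)^{-1}$$
again satisfies (\ref{coc}), and $(J^G)^g=J^{gG}$. We make the following choice. Write $J_\beta=\sum j'\ot j''$ and, using the antipode of $U_\beta$, set
\begin{equation}
u_\beta=\sum j'S(j''),\qquad G=\cdots u_{\beta_3}^{-1}u_{\beta_2}^{-1}u_{\beta_1}^{-1},\qquad Y=J^G,\qquad \cR^\pm(\la)=Y^{21}\cR^\pm Y^{-1}.\label{G}
\end{equation}
The series $u_\beta-1$ consists of terms $y^{k'\beta}e_\beta^kf_\beta^k$ with $k'\ge k\ge1$, multiplied by Laurent polynomials in $t_\beta$. Hence $G$ converges, and $\Delta(u_\beta)^{\pm1}$ and $Y^{\pm1}$ lie in $\cS$. Moreover $q^{\pm T}\cR^\pm(\la)\in\cS_\pm$ and
\begin{equation}
\cR^\pm(\la)\equiv\cR^\pm\pmod\m .\label{modm}
\end{equation}
As in [18], (\ref{coc}) implies the dynamical Yang--Baxter equation
\begin{equation}
\cR^+_{12}(\la+h^{(3)})\cR^+_{13}(\la)\cR^+_{23}(\la+h^{(1)})=\cR^+_{23}(\la)\cR^+_{13}(\la+h^{(2)})\cR^+_{12}(\la).\label{dybe}
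\end{equation}
We also have the quasi-periodicity
\begin{equation}
\cR^-(\la)=q^{2T}D_1\cR^+(\la)D_1^{-1}.\label{quasi}
\end{equation}
Indeed, (\ref{abrr}) gives $J^{21}\cR^+J^{-1}=J^{21}q^{-T}D_1^{-1}J^{-1}D_1$ and $J^{21}\cR^-J^{-1}=D_2^{-1}J^{21}D_2q^TJ^{-1}$. These are related as in (\ref{quasi}), because $D_1D_2q^{2T}$ commutes with $J^{21}$. Passing from $J$ to $Y$ multiplies both by the same factors of degree zero.

\subsection{The Gauss decomposition}
Let $\ga_k$ denote $\ga$ in the $k$-th factor. Put $p_k=p^*\ga_k^2$ and $\varpi_m=\ga_1^{-m}\ga_2^m\omega_m$, so that $C_0=\exp(-\sum_m\varpi_m)$.

\head{Proposition 2.} {\it There are elements $M\in\cS_+$ and $N=D_1MD_1^{-1}\in\cS_-$, each equal to $1$ plus terms with $\bar\eta\in-\bar Q^+\setminus\{0\}$, such that
\begin{align}
&\cR^+(\la)=N^{21}\,\cK\,M^{-1},\qquad\cR^-(\la)=M^{21}\,(\cK^{21})^{-1}N^{-1},\label{gauss}\\
&\cK=\exp\Big(\sum_m\frac{p_2^m}{1-p_2^m}\varpi_m^{21}\Big)\,q^{-T}\exp\Big(-\sum_m\frac{\varpi_m}{1-p_1^m}\Big),\label{K}\\
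&M_{[-\al_i]}-N_{[-\al_i]}=\kappa_i\sum_{n\in\Z}F_{i,n}(p_1)\ot E_{i,-n}(p_1)\qquad(1\le i\le l).\label{MN}
\end{align}}

Appendix B contains the proof.

\head{Remarks.} 1. Put $v_i=q_i^2y_it_i^2\ot1$. In degree $n\delta-\al_i$, conjugation by $D_1$ is left multiplication by $p_1^n/v_i$. So (\ref{MN}) gives
$$M_{[-\al_i]}=\kappa_i\sum_{n\in\Z}\frac1{1-p_1^n/v_i}F_{i,n}(p_1)\ot E_{i,-n}(p_1),$$
with each fraction expanded in non-negative powers of the $y_j$. These are Fourier series of half currents of the kind introduced in [10,13]. Thus $G$ is a change of basis of the kind expected in [13], in the R-matrix convention of [18].

2. For $\g=sl_2$, $G$ acts on $\kk^2$ as ${\rm diag}\big((y_1;p^*)_\infty/(q^2y_1;p^*)_\infty,\,1\big)$. It turns the matrix computed in [18, section 3.2] into the theta function matrix of [15], that is, into the $A_1^{(1)}$ face weights.

\section{The dynamical algebra $A_{q,p;\la}(\widehat\g,V)$}
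\subsection{The relation $RLL=LLR^*$}
Let $(\pi,V)$ be a finite-dimensional irreducible $U$-module of type 1, so $\pi(\ga)=1$. Let $\Lambda$ be its highest weight and $P_\mu$ the projectors onto its weight spaces. Consider those $m>0$ for which some $a_{i,m}$ has a non-zero eigenvalue on the highest vector. We call $V$ {\it aperiodic} if their greatest common divisor is $1$, and we assume this from now on. It excludes only modules whose Drinfeld polynomials are all polynomials in $u^d$ for some $d>1$. Fundamental modules and Kirillov--Reshetikhin modules are aperiodic.

Since $V$ is non-trivial, its weights span $\bar P\ot\mathbb Q$. Hence
\begin{equation}
\pi(t_\eta)^2\ne1\ \mbox{ if }\bar\eta\ne0,\qquad\pi(e_i)\ne0,\qquad\pi(f_i)\ne0.\label{nz}
\end{equation}
Put $\pi_z(u)=z^n\pi(u)$ for $u\in U_{\bar\eta+n\delta}$. We grade $\End(V)[z^{\pm1}]$ by $Q$, with $\deg z=\delta$. Let $q^{\bar T}=\sum_\mu P_\mu\ot t_\mu$; we use the same symbol for its image on $V\ot V$. Define
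$$R(z_1/z_2,\la)=q^{-\bar T}(\pi_{z_1}\ot\pi_{z_2})\big(q^T\cR^+(\la)\big).$$

For $\eta\in Q$ let $\eta_-=\max(0,-\eta)$, where maxima are taken coordinatewise in the basis $\al_0,\dots,\al_l$. Consider the $L$-operator
$$L(z)=\sum_{\eta=\bar\eta+n\delta}y^{\eta_-}\bar L_\eta\,z^n ,$$
where $\bar L_\eta$ is a matrix on $V$ of weight $\bar\eta$. Let $\widetilde\sA$ be the $\m$-adically complete algebra generated by commuting elements $y_i$ and $t_\mu$ (with $t_\mu t_{\mu'}=t_{\mu+\mu'}$), the entries of the $\bar L_\eta$, and the entries of an inverse of $\bar L_0$, subject to
\begin{equation}
\bar L_\eta\,y^\nu=y^\nu\bar L_\eta\,\pi(t_\nu)^2,\qquad[\pi(t_\mu)t_\mu,\bar L_\eta]=0.\label{wt}
\end{equation}
The relation we impose is
\begin{equation}
R_{12}(z_1/z_2)L_1(z_1)L_2(z_2)=L_2(z_2)L_1(z_1)R^*_{12}(z_1/z_2),\label{RLL}
\end{equation}
where $R(z)=R(z,\la+h)$ and $R^*(z)=R(z,\la-h^{(1)}-h^{(2)})$. Here $h$ refers to the elements $t_\mu$ of the algebra. So $R$ has nome $p$ and $R^*$ has nome $p^*$.

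The part of $R$ or $R^*$ of degree $(\zeta,-\zeta)$ is divisible by $y^{\zeta_-}$. Hence the part of either side of (\ref{RLL}) of degree $(\eta_1,\eta_2)$ converges in $\widetilde\sA$, and it is divisible by
\begin{equation}
y^{\nu},\qquad\nu=\max(0,-\eta_1,-\eta_1-\eta_2).\label{div}
\end{equation}
We define $\sA=A_{q,p;\la}(\widehat\g,V)$ as the quotient of $\widetilde\sA$ by the closed ideal generated by the entries of (\ref{RLL}), each divided by its monomial (\ref{div}). In an algebra without $y$-torsion this division changes nothing. The factors $y^{\eta_-}$ play the role of the powers of $p$ attached to the modes of $L$ in [8,15].

\subsection{The algebra $A_{q,p;\la}(\widehat\g,V)$ as a current algebra}
Let $\sU$ be the $\m$-adically complete algebra obtained from $U[[y]]$ by adjoining
\begin{itemize}
\item free central generators $Z_n$, $n\in\Z\setminus\{0\}$;
\item the group algebra of $\Z\oplus\bar Q$, with generators $\tau_*^{\pm1}$ and $\tau_\al$ $(\al\in\bar Q)$, which commute with $U$ and satisfy $\tau_*y^\nu=q^{2(\Lambda,\nu)}y^\nu\tau_*$ and $\tau_\al y^\nu=q^{2(\al,\nu)}y^\nu\tau_\al$.
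\end{itemize}
So $\sU$ is $U_{q,p}(\widehat\g)$ with the $Z_n$ adjoined, and Proposition 1 presents it by elliptic currents. Put
$$\tau=\sum_\mu P_\mu\,\tau_*\tau_{\mu-\Lambda},\qquad Z(z)=1+\sum_{n>0}\big(Z_nz^n+p^{*n}Z_{-n}z^{-n}\big).$$

\head{Proposition 3.} {\it For every simple $\g$ and every aperiodic $V$ there is an isomorphism $\Phi:\sA\to\sU$ that fixes the $y_i$ and the $t_\mu$ and satisfies
$$\Phi(L(z))=q^{-\bar T}(\pi_z\ot\id)\big(q^T\cR^+(\la)\big)\,\tau\,Z(z).$$
In particular $\sA$ has no $y$-torsion.}

\medskip
Appendix C contains the proof. It does not use the trigonometric theorems of [4,5]. The trigonometric statement that is needed is proved there for all types at once.

\subsection{The Ding--Frenkel correspondence}
We identify $\sA$ with $\sU$. Let $\bar D(\la)=\sum_\mu q^{(\mu,\mu)}y^\mu P_\mu$, and set
$$L^+(z)=L(z),\qquad L^-(z)=\bar D(\la+h)\,L(p^*z)\,\bar D(\la-h^{(1)})^{-1}.$$
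Only non-negative integer powers of the $y_i$ occur in $L^-$. Modulo any power of $\m$, $L^\pm(z)$ is a Laurent series in $z^{\pm1}$. Let $\cH\subset\End(V)$ be the commutative algebra generated by the $\pi(a_{i,\pm m})$ and the $P_\mu$. We write $\doteq$ for equality up to a central factor in $1+p^*\kk[\ga^{\pm1}][[p^*]]$ that is independent of $z$.

\head{Proposition 4.} {\it There are unique decompositions
$$L^\pm(z)=\mathsf F^\pm(z)\,\mathsf K^\pm(z)\,\mathsf E^\pm(z)$$
in which $\mathsf F^\pm-1$ raises the weights of $V$, $\mathsf E^\pm-1$ lowers them, and $\mathsf K^\pm$ preserves them. The coefficients of $\mathsf K^\pm$ lie in $\cH\ot\sA$. For each $1\le i\le l$ there are linear forms $\ell_i,\ell_i'$ on $\End(V)$, characters $\chi_i,\chi_i'$ of $\cH$, and constants $\zeta_i,\zeta_i'\in\kk^\times$, all depending only on $V$, such that
\begin{align}
\ell_i\big(\mathsf E^+(z)-\mathsf E^-(z)\big)&\doteq-\kappa_i\,E_i(\zeta_iz)\,\tau_{\al_i},\label{DF1}\\
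\ell_i'\big(\mathsf F^+(\ga^{-1}z)-\mathsf F^-(\ga z)\big)&\doteq-\kappa_i\,F_i(\zeta_i'z),\label{DF2}\\
\chi_i'(\mathsf K^\pm(z))\,\chi_i(\mathsf K^\pm(z))^{-1}&\doteq H_i^\pm(\zeta_iz)\,\tau_{\al_i}.\label{DF3}
\end{align}}

Appendix D contains the proof. The $\tau_{\al_i}$ commute with all the currents. So, after normalization, the left-hand sides obey the relations of Proposition 1, including the elliptic Serre relations. For $\g=sl_2$ and $V=\kk^2$ the forms and characters are just matrix entries, and (\ref{DF1})--(\ref{DF3}) take the form $E=E^+-E^-$, $F=F^+-F^-$, $H=KK^{-1}$ of the correspondence in [12].

\section{Discussions}
For every untwisted affine type we have identified three constructions: the dynamical relation $RLL=LLR^*$, the quasi-Hopf twist, and the elliptic currents. Apart from the central series $Z(z)$ and the lattice of shifts of $\la$, the algebra does not depend on $V$.

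Three questions are not settled here. We have not studied convergence for numerical $p$ and $\la$, nor descent of the isomorphism to coefficients meromorphic in the finite dynamical variables. The Gauss components at non-simple roots are determined by (\ref{defMN}) below, but we give no integral formula for them like those of [14]. Finally, twisted affine algebras are not treated.

\section*{Appendix}
\subsection*{A. The relations of the elliptic currents}
Write $E_i=\xi_i^+x_i^+$ and $F_i=x_i^-\xi_i^-$, and abbreviate $n_m=n_m(p)$, $n_m^*=n_m(p^*)$. Equations (\ref{aE}) and (\ref{aF}) follow from (\ref{aa}), (\ref{ax}) and
$$1-n_m^*(\ga^{2m}-1)=\frac{1-p^m}{1-p^{*m}},\qquad1+n_m(1-\ga^{-2m})=\frac{1-p^{*m}}{1-p^m}.$$
Reordering $F_j(w)E_i(z)$ into $\xi_i^+(z)x_j^-(w)x_i^+(z)\xi_j^-(w)$ produces the exponential of
$$\sum_m\rho_m^{ij}(z/w)^m\big\{\ga^{-m}n_m-\ga^mn_m^*-(\ga^m-\ga^{-m})n_mn_m^*\big\}.$$
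This vanishes because $p=p^*\ga^2$. Hence $[E_i(z),F_j(w)]=\xi_i^+(z)[x_i^+(z),x_j^-(w)]\xi_j^-(w)$, which is (\ref{EF}).

We have $\phi_{ij}(u;s)=\exp(-\sum_mn_m(s)\rho_m^{ij}u^m)$. So by (\ref{ax}) the expressions (\ref{mon}) equal $(\prod\xi^+)\,x^+\cdots x^+$ and $x^-\cdots x^-\,(\prod\xi^-)$. The outer factors are invertible and do not depend on the order of the currents. All these steps can be reversed, so the new relations are equivalent to (\ref{aa})--(\ref{serre}). Exponentiating (\ref{aa}), (\ref{aE}) and (\ref{aF}) gives (\ref{HH}).

\subsection*{B. The proof of Proposition 2}
\head{Lemma 1.} {\it Let $g=u_\beta^{-1}$, and form $J_\beta^g$ with the coproduct $\Delta_\beta$. Then $(J_\beta^g)_0=1$ and
\begin{equation}
\Delta_\beta(g)\,D_1C_\beta=\Theta_\beta^{21}D_1\,\Delta_\beta(g).\label{wall}
\end{equation}}

\noindent{\it Proof.} We work in $U_\beta$ and drop the index $\beta$. For a finite-dimensional module $W$, the canonical vector $c_W\in W\ot W^*$ is invariant and satisfies $(1\ot a)c_W=(S(a)\ot1)c_W$. Hence $Jc_W=(u\ot1)c_W$. Let grouped indices indicate coproducts. Two uses of (\ref{coc}) give
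$$J_{1,2}(\la)J_{3,4}(\la+h^{(1)}+h^{(2)})J_{12,34}(\la)=J_{2,3}(\la+h^{(1)})J_{1,23}(\la)J_{123,4}(\la).$$
Apply this to the canonical vector $c$ of $W_1\ot W_2\ot W_2^*\ot W_1^*$. This vector is invariant in the pair of factors $2,3$, so the right side gives $u_1(\la)u_2(\la+h^{(1)})c$. The left side gives $J\Delta(u)\widetilde Jc$, with all operators acting in the factors $1,2$, where
$$\widetilde J=(S\ot S)\big(J^{21}(\mu)\big)\big|_{\mu=\la+h^{(1)}+h^{(2)}}.$$
Finite-dimensional modules separate the elements of $U_q(sl_2)$ [28, 5.11]. Therefore $J^g=\widetilde J^{-1}$. The degrees of $\widetilde J$ are non-positive multiples of $\beta$ and $\widetilde J_0=1$, so $(J^g)_0=1$.

Now flip (\ref{abrr}) and apply $S\ot S$. We have $(S\ot S)\cR=\cR$, so $(S\ot S)C=\Theta$. Also $S(D(\mu))=D(-\mu)$. We obtain $\Theta^{21}D_2(-\mu)\widetilde J=\widetilde JD_2(-\mu)$. For $\mu=\la+h^{(1)}+h^{(2)}$ we have $D_2(-\mu)=D_1(D_1D_2q^{2T})^{-1}$. Hence $J^g\Theta^{21}D_1=D_1J^g$. Cancel the factor $g_1(\la)g_2(\la+h^{(1)})$, which commutes with $D_1$, and use (\ref{abrr}). This gives $J\Delta(g)^{-1}\Theta^{21}D_1=JD_1C\Delta(g)^{-1}$, which is (\ref{wall}). $\Box$

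\head{Lemma 2.} {\it Let $\Omega=D_1(1+B)$, where $B\in\cS_+$ and $B_{0,0}=0$. Suppose that all degrees of $B$ lie in a submonoid $\Sigma$ of $Q$. If $X\in\cS$ satisfies $X\Omega=D_1X$, then all degrees of $X$ lie in $\Sigma$, and $X$ is determined by $X_0$.}

\medskip\noindent{\it Proof.} Choose an injective additive map $|\cdot|:Q\to\mathbb R$ that is positive on the $\al_i$. Give a term $y^\nu X_{\nu,\eta}$ the order $|\nu|+|\nu+\eta|$, and let ${\rm ord}$ of a series be the least order of its terms. On $\cS_+$ the orders form a discrete set of non-negative numbers, and ${\rm ord}\,B>0$.

Put $X'=D_1^{-1}XD_1\in\cS_+$. The equation reads
$$X_\eta-X'_\eta=\sum_{\zeta\in\Sigma}X'_{\eta-\zeta}B_\zeta .$$
If $\eta\ne0$ and $X_\eta\ne0$, then ${\rm ord}\,X'_\eta={\rm ord}\,X_\eta-2|\eta|\ne{\rm ord}\,X_\eta$. So the left side has order at most ${\rm ord}\,X'_\eta$.

Suppose $X$ has a degree outside $\Sigma$, and choose such an $\eta$ with ${\rm ord}\,X'_\eta$ least. Every $\eta-\zeta$ is also outside $\Sigma$, so the right side has strictly larger order. This is a contradiction. If $X_0=0$ and $X\neq0$, choosing $\eta$ among all degrees of $X$ gives the same contradiction. $\Box$

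\head{Crossing the walls.} Put
$$G_n=u_{\beta_n}^{-1}\cdots u_{\beta_1}^{-1},\qquad Y^{(n)}=J^{G_n},\qquad C_{>n}=q^T\Theta_{\le n}^{-1}\cR,\qquad\Omega_n=\Theta_{\le n}^{21}D_1C_{>n}.$$
We claim that
\begin{equation}
Y^{(n)}\Omega_n=D_1Y^{(n)},\qquad (Y^{(n)})_0=1.\label{ind}
\end{equation}
For $n=0$ this is (b). Assume it for $n$, and put $\beta=\beta_{n+1}$, $g=u_\beta^{-1}$. We have $\cR=\Theta_{\le n}(\Theta_\beta q^{-T})C_{>n+1}$. So (\ref{partial}) and the intertwining properties of $\cR$ and $\Theta_\beta q^{-T}$ give
\begin{equation}
\Delta(g)\Theta_{\le n}^{21}=\Theta_{\le n}^{21}\Delta_\beta(g),\qquad\Delta_\beta(g)C_{>n+1}=C_{>n+1}\Delta(g).\label{move}
\end{equation}
Since $C_{>n}=C_\beta C_{>n+1}$, equations (\ref{wall}) and (\ref{move}) yield $\Delta(g)\Omega_n=\Omega_{n+1}\Delta(g)$. The first half of (\ref{ind}) for $n+1$ now follows from
\begin{equation}
Y^{(n+1)}=g_1(\la)g_2(\la+h^{(1)})\,Y^{(n)}\Delta(g)^{-1}.\label{step}
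\end{equation}

For the second half, let ${\rm ht}$ be the linear function on $Q$ that vanishes on $\beta=w_n\al_{i_{n+1}}$ and equals $1$ on the other $w_n\al_j$. The factors of $\Omega_n$ belong to the roots $-\beta_1,\dots,-\beta_n$ and to the positive roots other than $\beta_1,\dots,\beta_n$. These are exactly the images of the positive roots under $w_n$. So ${\rm ht}$ is positive on all of them except $\beta$. By Lemma 2, $Y^{(n)}$ has only degrees with ${\rm ht}\ge0$.

On series with this property, taking the part with ${\rm ht}=0$ is multiplicative. That part of $\Omega_n$ is $D_1C_\beta$. So that part of $Y^{(n)}$ is $J_\beta$, by (\ref{ind}) and the uniqueness in Lemma 2. By the first equation of (\ref{move}), $\Delta(g)^{\pm1}$ also has only degrees with ${\rm ht}\ge0$, and its part with ${\rm ht}=0$ is $\Delta_\beta(g)^{\pm1}$. By (\ref{step}), the part of $Y^{(n+1)}$ with ${\rm ht}=0$ is $J_\beta^g$. Its component of degree zero is $1$ by Lemma 1. This proves (\ref{ind}).

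\head{The limit.} As $n\to\infty$, each coefficient of $Y^{(n)}$ and of $D_1^{-1}\Omega_n$ stabilizes. Hence $Y_0=1$ and
\begin{equation}
Y\,\Theta_+^{21}D_1C_0C_-=D_1Y.\label{lim}
\end{equation}
By Lemma 2, all degrees of $Y$ satisfy $\bar\eta\in-\bar Q^+$. So $I=Y_{[0]}$ satisfies $ID_1C_0=D_1I$ and $I_0=1$. The $\varpi_m$ commute with each other, and $D_1\varpi_mD_1^{-1}=p_1^m\varpi_m$. The uniqueness in Lemma 2 therefore gives
$$I=\exp\Big(\sum_mn_m(p_1)\varpi_m\Big).$$
Define
\begin{equation}
N=Y\Theta_+^{21}I^{-1},\qquad M=YC_-^{-1}I^{-1}.\label{defMN}
\end{equation}
Both have the required triangular form. Equation (\ref{lim}) becomes $ND_1IC_-=D_1Y$, that is, $ND_1=D_1M$. Furthermore
$$\cR^+(\la)=Y^{21}\Theta_+\,q^{-T}C_0\,C_-Y^{-1}=N^{21}\big(I^{21}q^{-T}C_0I^{-1}\big)M^{-1},$$
and the middle factor is (\ref{K}). Flipping and inverting gives the formula for $\cR^-(\la)$.

It remains to prove (\ref{MN}). In $M_{[-\al_i]}-N_{[-\al_i]}$ the unknown term $Y_{[-\al_i]}I^{-1}$ cancels. By (\ref{first}), what is left is the coefficient of $z^0$ in $\kappa_i\,I\big(x_i^-(z)\ot x_i^+(z)\big)I^{-1}$. From (\ref{ax}),
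\begin{align*}
[\varpi_m,x_i^-(z)\ot1]&=-x_i^-(z)\ot(\ga z)^ma_{i,-m},\\
[\varpi_m,1\ot x_i^+(z)]&=(\ga z)^{-m}a_{i,m}\ot x_i^+(z).
\end{align*}
Conjugate $x_i^-(z)\ot1$ and $1\ot x_i^+(z)$ by $I$ separately, and multiply the results in this order. The product is $F_i(z;p_1)\ot E_i(z;p_1)$. This proves Proposition 2.

\subsection*{C. The proof of Proposition 3}
We regard $L(z)$ as a matrix on $\widehat V=V[z^{\pm1}]$ and put $\partial=z\,d/dz$. On $\widehat V$ we have $q^T=q^{\bar T}\ga^\partial$ and $D=\bar Dp^{*\partial}$. Set
$$\cL^+=\ga^{-\partial}L^+(z),\qquad\cL^-=D(\la+h)\,\cL^+D(\la-h^{(1)})^{-1}=\ga^\partial L^-(z).$$
Indices $1,2$ refer to two copies of $\widehat V$ and the index $3$ refers to the algebra. We omit $\pi_z$ in the first two factors. Since $\ga^{\partial_1+\partial_2}$ commutes with $R(z_1/z_2)$, relation (\ref{RLL}) holds equally with $\cL^+$ in place of $L$.

\head{Step 1. The map $\Phi$ exists.} The formula for $\Phi$ reads $\cL^+\mapsto\cR^+(\la)\tau Z(z)$. Multiply (\ref{dybe}) on the right by $\tau_1\tau_2$ and use $\tau_kf(\la)=f(\la+h^{(k)})\tau_k$. This gives (\ref{RLL}) for $\cR^+(\la)\tau$, and the central factor $Z(z)$ preserves it. The part of degree $\eta$ is divisible by $y^{\eta_-}$ because $q^T\cR^+(\la)\in\cS_+$. The part of degree $0$ is invertible modulo $\m$, and hence invertible. The rules (\ref{wt}) are immediate. As $\sU$ has no $y$-torsion, the divided relations also hold. So $\Phi$ is a homomorphism. By (\ref{quasi}),
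\begin{equation}
\Phi(\cL^+)=\cR^+(\la)\,\tau Z(z),\qquad\Phi(\cL^-)=\cR^-(\la)\,\tau Z(p^*z).\label{PhiL}
\end{equation}

In Steps 2--6 we determine $\bar\sA=\sA/\m\sA$.

\head{Step 2. Modes of mixed sign.} We show that $\bar\sA$ is generated by the $t_\mu$ and the entries of $\bar L_0^{-1}$ and of the $\bar L_\eta$ with $\eta\in\pm Q^+$.

Let $\eta\notin\pm Q^+$, and let $\|\eta\|$ be the sum of the absolute values of its coordinates. Let $\equiv$ denote equality modulo matrices with entries in the subalgebra generated by the $t_\mu$, by $\bar L_0^{-1}$, and by the $\bar L_\xi$ with $\|\xi\|<\|\eta\|$. It suffices to prove $\bar L_\eta\equiv0$.

Consider (\ref{RLL}) in the degrees $(\eta,0)$ and $(0,\eta)$. Both relations are divided by $y^{\eta_-}$. Take a term in which the R-matrix has degree $(\zeta,-\zeta)$ and $L_1,L_2$ have degrees $\xi_1,\xi_2$. Then $\xi_1+\xi_2=\eta$. The term survives modulo $\m$ only if $\zeta_-+(\xi_1)_-+(\xi_2)_-=\eta_-$. This forces $\zeta\in Q^+$ and $\|\xi_1\|+\|\xi_2\|=\|\eta\|$.

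In degree $(\eta,0)$ we have $\xi_2=\zeta$, and in degree $(0,\eta)$ we have $\xi_1=-\zeta$. Neither can equal $\eta$. So if $\zeta\ne0$, both $\xi_1$ and $\xi_2$ are non-zero and the term is $\equiv0$.

Let $P$ and $P'$ be the classes of $y^{-\eta_-}L_{1,\eta}L_{2,0}$ and $y^{-\eta_-}L_{2,0}L_{1,\eta}$, where $L_\eta=y^{\eta_-}\bar L_\eta$. After flipping the second relation, the two relations read
$$q^{-\bar T}P\equiv P'q^{-\bar T},\qquad q^{-\bar T}P'\equiv Pq^{-\bar T}.$$
Hence $P\equiv q^{2\bar T}Pq^{-2\bar T}=\pi(t_\eta)_2^2P$. But $P=\bar L_{1,\eta}\bar L_{2,0}$, the matrix $\bar L_0$ is invertible, and $\bar\eta\ne0$. So (\ref{nz}) gives $\bar L_\eta\equiv0$.

\head{Step 3. The trigonometric relations.} By (\ref{wt}),
$$\cL_k^+f(\la-h^{(k)})=f(\la)\cL_k^+,\qquad\cL_k^+f(\la+h)=f(\la+h+h^{(k)})\cL_k^+ .$$
Put $\la'=\la-h^{(1)}-h^{(2)}$. We compute in $\widetilde\sA$, which has no $y$-torsion, with negative and fractional powers of the $y_i$ adjoined. Multiply (\ref{RLL}) on the left by $D_1(\la+h+h^{(2)})$ and on the right by $D_1(\la')^{-1}$. By (\ref{quasi}), the result is
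$$\cR_{12}^-(\la+h)\cL_1^-\cL_2^+=\cL_2^+\cL_1^-\cR_{12}^-(\la').$$
Alternatively, multiply on the left by $(D_1D_2q^{2T_{12}})(\la+h)$ and on the right by $(D_1D_2q^{2T_{12}})(\la')^{-1}$. The result is
$$\cR_{12}^+(\la+h)\cL_1^-\cL_2^-=\cL_2^-\cL_1^-\cR_{12}^+(\la').$$
Up to invertible factors, these operations multiply an entry of degree $(\eta_1,\eta_2)$ by $y^{\eta_1}$ and by $y^{\eta_1+\eta_2}$ respectively. For $\nu$ as in (\ref{div}), both $\nu+\eta_1$ and $\nu+\eta_1+\eta_2$ lie in $Q^+$. So the two new relations hold in $\sA$.

From here to Step 6 we work in $\bar\sA$, where $\cL^\pm$ has degrees in $\pm Q^+$. Reduce the three relations using (\ref{modm}). In the two new ones we may also multiply on both sides by the inverse R-matrix and exchange the spaces $1,2$. In each case the degrees lie in a pointed cone, so all sums are finite. We obtain
\begin{equation}
\cR_{12}^\ep\cL_1^\ep\cL_2^{\ep'}=\cL_2^{\ep'}\cL_1^\ep\cR_{12}^\ep\qquad(\ep,\ep'=\pm).\label{trig}
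\end{equation}

\head{Step 4. The zero modes.} Put $\sigma=q^{\bar T}\bar L_0$, so that $\cL_0^\pm=q^{\mp T}\sigma$. Take degree $0$ in the first space of (\ref{trig}). Since $q^{T_{12}+T_{13}}$ commutes with $\cL_2^\pm$, we get $\sigma_1\cL_2^\pm=\cL_2^\pm\sigma_1$. By Step 2, the entries of $\sigma$ are central in $\bar\sA$.

The part of (\ref{trig}) with $\ep=\ep'=+$ and degree $(\al_i,-\al_i)$ now says that $\sigma_1\sigma_2$ commutes with $\pi(e_i)\ot\pi(f_i)$. By (\ref{nz}) there are central units $c_0,\dots,c_l$ with
$$\sigma\pi(e_i)\sigma^{-1}=c_i\pi(e_i),\qquad\sigma\pi(f_i)\sigma^{-1}=c_i^{-1}\pi(f_i).$$
Hence $\sigma\pi(u)\sigma^{-1}=c^\eta\pi(u)$ for $u\in U_\eta$, where $c^\eta$ is the corresponding monomial in the $c_i$. Restrict this for $u=a_{i,m}$ to the highest weight line. Aperiodicity gives $c^\delta=1$. As $\pi(U)=\End(V)$, it follows that
$$\sigma=c_*\sum_\mu c^{\mu-\Lambda}P_\mu$$
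for a central unit $c_*$. The product $\sigma_1\sigma_2$ commutes with $\cR_{12}^\pm$. So we may replace $\cL^\pm$ by $\cL^\pm\sigma^{-1}$ in (\ref{trig}), and we do so in Steps 5 and 6.

\head{Step 5. The Chevalley generators.} Write
$$\cL^+=\Big(1+\sum_iX^{i}+\cdots\Big)q^{-T},\qquad\cL^-=q^T\Big(1+\sum_i\widetilde X^{i}+\cdots\Big),$$
where $X^i$ has degree $\al_i$ and $\widetilde X^i$ has degree $-\al_i$. Take (\ref{trig}) with $\ep=\ep'=\pm$ in degree $(\pm\al_i,0)$. This gives
$$X^i_{13}\,(t_i^{-1}-t_i)_2=\kappa_i(e_i)_1[(f_i)_2,X^i_{23}],\qquad\widetilde X^i_{13}\,(t_i^{-1}-t_i)_2=\kappa_i(f_i)_1[\widetilde X^i_{23},(e_i)_2].$$
By (\ref{nz}) there are unique elements $\dot e_i,\dot f_i\in\bar\sA$ with
$$X^i=-\kappa_i\,e_i\ot\dot f_i,\qquad\widetilde X^i=\kappa_i\,f_i\ot\dot e_i .$$
By (\ref{wt}) they commute with the $t_\mu$ in the same way as $e_i$ and $f_i$ do.

Next take degree $\ep\al_i$ in the first space of (\ref{trig}). For $\ep=+$, the parts of $\cR_{12}^+\cL_1^+$ and $\cL_1^+\cR_{12}^+$ of this degree are
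$$-\kappa_i(e_i)_1\big(f_i\ot1+t_i^{-1}\ot\dot f_i\big)_{23}\,q^{-T_{12}-T_{13}}\quad\mbox{and}\quad-\kappa_i(e_i)_1\big(1\ot\dot f_i+f_i\ot t_i^{-1}\big)_{23}\,q^{-T_{12}-T_{13}}.$$
For $\ep=-$, the same computation produces $e_i\ot t_i+1\ot\dot e_i$ and $e_i\ot1+t_i\ot\dot e_i$. Hence
\begin{equation}
\Delta'(a)\cL^\pm=\cL^\pm\Delta(a)\qquad(a=e_i,f_i,t_\mu),\label{int}
\end{equation}
with dotted generators in the second factor.

The part of degree $\al_j$ of (\ref{int}) for $\cL^+$ and $a=e_i$ is $[\dot e_i,\dot f_j]=\delta_{ij}(t_i-t_i^{-1})/\kappa_i$.

Let $s$ be a q-Serre polynomial in the $e_i$, of degree $\beta$, and note that $\bar\beta\ne0$. The identity $\Delta(s)=s\ot1+t_\beta\ot s$ holds before the Serre relations are imposed [28, 4.10]. Since $\pi(s)=0$, (\ref{int}) gives $(1\ot\dot s)\cL^-=\cL^-(\pi(t_\beta)\ot\dot s)$. In degree zero this reads $\pi(t_\beta-t_\beta^{-1})\ot\dot s=0$. So $\dot s=0$ by (\ref{nz}). For the $\dot f_i$ we argue in the same way, using $\cL^+$ and $\Delta(s)=s\ot t_\beta^{-1}+1\ot s$. We have thus obtained a homomorphism $\iota:U\to\bar\sA$.

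\head{Step 6. The central series.} Fix a sign and put $W=(\pi_z\ot\iota)(\cR^\pm)^{-1}\cL^\pm$. This is a series with $W_0=1$, with degrees in $\pm Q^+$, and with components $W_\eta\in\End(V)[z^{\pm1}]\ot\bar\sA$. By (\ref{int}) it commutes with $(\pi_z\ot\iota)\Delta(U)$.

Let $\mathcal W\subset\End(V)[z^{\pm1}]$ be the span of all $(\id\ot\varphi)(W_\eta)$, where $\varphi$ runs over the linear forms on $\bar\sA$. Commutation with $\Delta(e_i)$, $\Delta(f_i)$ and $\Delta(t_i)$ gives
\begin{align*}
t_i^{-1}(We_i-e_iW)&=(1\ot\dot e_i)W-t_i^{-1}Wt_i\,(1\ot\dot e_i),\\
Wf_i-f_it_iWt_i^{-1}&=[1\ot\dot f_i,W](1\ot t_i),
\end{align*}
where letters written without a tensor sign act on $\widehat V$. The components of the right sides lie in $\mathcal W\ot\bar\sA$. So $\mathcal W$ is stable under the right adjoint action $w\mapsto\sum S(a_{(1)})wa_{(2)}$ of $U$.

This action is locally finite for the copy of $U_{q_i}(sl_2)$ at each node $0\le i\le l$. Hence the set of degrees of $\mathcal W$ is invariant under the affine Weyl group. If $\bar\eta\ne0$, the translations in this group move $\eta$ by arbitrarily large positive and negative multiples of $\delta$. That is impossible inside $\pm Q^+$. So all degrees of $\mathcal W$ lie in $\Z\delta$.

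It follows that $e_i$ and $f_i$ act on $\mathcal W$ by zero. Thus $\mathcal W$ commutes with $\pi_z(U)$, and it consists of scalars. Therefore
$$W=\dot Z^\pm(z)=1+\sum_{n>0}\dot Z_{\pm n}z^{\pm n},$$
and the coefficients $\dot Z_n\in\bar\sA$ commute with $\iota(U)$. Substitute $\cL^\pm=(\pi_z\ot\iota)(\cR^\pm)\dot Z^\pm(z)$ into (\ref{trig}), and cancel the invertible factor $\cR_{12}^\ep\cR_{13}^\ep\cR_{23}^{\ep'}=\cR_{23}^{\ep'}\cR_{13}^\ep\cR_{12}^\ep$. This shows that the $\dot Z_n$ commute with each other.

\head{Step 7. Conclusion.} By Steps 4--6, $\iota$ extends to a homomorphism
$$\Psi:\sU/\m\sU\to\bar\sA,\qquad Z_n\mapsto\dot Z_n,\quad\tau_*\mapsto c_*,\quad\tau_\al\mapsto c^\al .$$
It is surjective by Step 2. By (\ref{PhiL}) and (\ref{modm}), $\Phi$ sends the original $\cL^\pm$ to $\cR^\pm\tau\,(1+\sum_{n>0}Z_{\pm n}z^{\pm n})$ modulo $\m$. Hence $\Phi\circ\Psi$ is the identity of $\sU/\m\sU$, and $\Phi$ is bijective modulo $\m$.

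Each $y_i$ commutes with the generators up to powers of $q$. So the graded algebra of $\sA$ for the $\m$-adic filtration is spanned by the subspaces $y^\nu\bar\sA$. The graded algebra of $\sU$ is the direct sum of the subspaces $y^\nu(\sU/\m\sU)$, each a copy of $\sU/\m\sU$. Thus the graded map induced by $\Phi$ is bijective. Both algebras are complete and separated, so $\Phi$ is an isomorphism.

\subsection*{D. The proof of Proposition 4}
For $X\in\cS_\pm$ write $X(z)=(\pi_z\ot\id)X$. Equations (\ref{gauss}) and (\ref{PhiL}) give decompositions with
$$\mathsf F^+(z)=N^{21}(\ga z),\quad\mathsf F^-(z)=M^{21}(\ga^{-1}z),\quad\mathsf E^+(z)=\tau^{-1}M(z)^{-1}\tau,\quad\mathsf E^-(z)=\tau^{-1}N(z)^{-1}\tau,$$
\begin{equation}
\mathsf K^+(z)=\exp\Big(\sum_m\frac{p^{*m}\,\omega_m^{21}(z)}{1-p^m}\Big)\,q^{-\bar T}\exp\Big(-\sum_m\frac{\ga^m\omega_m(z)}{1-p^{*m}}\Big)\,\tau Z(z).\label{Kp}
\end{equation}
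From (\ref{K}) we have $(\cK^{21})^{-1}=q^{2T}D_1\cK D_1^{-1}$, so $\mathsf K^-(z)=q^{2\bar T}\mathsf K^+(p^*z)$. The middle factors are invertible, and a block Gauss decomposition with invertible middle factor is unique.

Now use (\ref{MN}). The nome $p_1$ becomes $p^*$ when the first factor of $M,N$ acts on $V$, and it becomes $p$ when the second factor does. Hence
\begin{align}
\big(\mathsf E^+(z)-\mathsf E^-(z)\big)_{[-\al_i]}&=-\kappa_i\sum_nz^n\,\pi(F_{i,n}(p^*))\ot E_{i,-n}(p^*)\,\tau_{\al_i},\label{d1}\\
\big(\mathsf F^+(\ga^{-1}z)-\mathsf F^-(\ga z)\big)_{[\al_i]}&=-\kappa_i\sum_nz^{-n}\,\pi(E_{i,-n}(s))\big|_{s=p}\ot F_{i,n}(p).\label{d2}
\end{align}

The $\cH$-bimodule $\cH\pi(x^-_{i,0})\cH$ is non-zero and finite-dimensional, and $\cH$ is commutative. So the bimodule has a one-dimensional quotient. This gives a linear form $\ell_i$ on it and characters $\chi_i,\chi_i'$ of $\cH$ with
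$$\ell_i(AXB)=\chi_i(A)\,\ell_i(X)\,\chi_i'(B)\quad(A,B\in\cH),\qquad\ell_i(\pi(x_{i,0}^-))=1 .$$
By (\ref{ax}) the bimodule contains every $\pi(x^-_{i,n})$. Apply $\ell_i$ to (\ref{ax}), first for $a_{i,\pm1}$ and then for all $a_{j,\pm m}$. We find a constant $\zeta_i\ne0$ such that
\begin{equation}
\ell_i(\pi(x_{i,n}^-))=\zeta_i^n,\qquad(\chi_i'-\chi_i)(\pi(a_{j,\pm m}))=\rho_m^{ji}\zeta_i^{\pm m}.\label{char}
\end{equation}
Therefore
$$\ell_i(\pi(F_{i,n}(s)))=\zeta_i^n\exp\Big(\sum_mn_m(s)\,\zeta_i^{-m}\chi_i'(\pi(a_{i,m}))\Big).$$
Extend $\ell_i$ to $\End(V)$ so that it vanishes in all weights other than $-\al_i$. Then (\ref{d1}) gives (\ref{DF1}). The same construction for $\cH\pi(x_{i,0}^+)\cH$ gives $\ell_i'$ and $\zeta_i'$, and (\ref{d2}) gives (\ref{DF2}).

Finally, $\chi_i'$ belongs to some weight $\mu$ of $V$, and $\chi_i$ belongs to $\mu-\al_i$. So the factors $q^{-\bar T}$ and $\tau$ of (\ref{Kp}) contribute $t_i^{-1}\tau_{\al_i}$ to the left side of (\ref{DF3}), and $Z(z)$ cancels. By (\ref{char}), $\chi_i'-\chi_i$ sends $\omega_m(z)$ to $(\zeta_iz)^ma_{i,-m}$ and $\omega_m^{21}(z)$ to $(\zeta_iz)^{-m}a_{i,m}$. By (\ref{aa}), reordering the exponentials produces only a factor in $1+p^*\kk[\ga^{\pm1}][[p^*]]$. This proves (\ref{DF3}) for the sign $+$. The case of the sign $-$ follows from $\mathsf K^-(z)=q^{2\bar T}\mathsf K^+(p^*z)$ and the definition of $H_i^-$.

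\section*{References}
\begin{enumerate}
\item V.G.Drinfeld, {\it Sov. Math. Dokl.} {\bf 36} (1988) 212.
\item J.Beck, {\it Comm. Math. Phys.} {\bf 165} (1994) 193 and 555.
\item N.Reshetikhin and M.A.Semenov-Tian-Shansky, {\it Lett. Math. Phys.} {\bf 19} (1990) 133.
\item J.Ding and I.B.Frenkel, {\it Comm. Math. Phys.} {\bf 156} (1993) 277.
\item N.Jing, M.Liu and A.Molev, Isomorphism between the R-matrix and Drinfeld presentations of quantum affine algebra: type C, {\it arXiv:1903.00204}; types B and D, {\it SIGMA} {\bf 16} (2020) 043.
\item C.Wendlandt, {\it Comm. Math. Phys.} {\bf 363} (2018) 289.
\item S.Gautam, M.Rupert and C.Wendlandt, The R-matrix formalism for quantized enveloping algebras, {\it arXiv:2210.06770}.
\item O.Foda, K.Iohara, M.Jimbo, R.Kedem, T.Miwa and H.Yan, {\it Lett. Math. Phys.} {\bf 32} (1994) 259.
\item G.Felder, Elliptic quantum groups, {\it hep-th/9412207}.
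\item B.Enriquez and G.Felder, {\it Comm. Math. Phys.} {\bf 195} (1998) 651.
\item H.Konno, An elliptic algebra $U_{q,p}(\widehat{sl}_2)$ and the fusion RSOS model, {\it q-alg/9709013}.
\item B.Y.Hou and W.L.Yang, Dynamically twisted algebra $A_{q,p;\hat\pi}(\widehat{gl_2})$ as current algebra generalizing screening currents of q-deformed Virasoro algebra, preprint IMPNWU-9709011 (1997).
\item M.Jimbo, H.Konno, S.Odake and J.Shiraishi, {\it Comm. Math. Phys.} {\bf 199} (1999) 605, {\it math/9802002}.
\item T.Kojima and H.Konno, {\it math/0210383}; {\it math/0401055}.
\item H.Konno, Elliptic quantum groups $U_{q,p}(\widehat{gl}_N)$ and $E_{q,p}(\widehat{gl}_N)$, {\it arXiv:1603.04129}.
\item H.Konno and K.Oshima, Elliptic quantum group $U_{q,p}(B_N^{(1)})$ and vertex operators, {\it RIMS K\^oky\^uroku Bessatsu} {\bf B62} (2017).
\item C.Fr{\o}nsdal, {\it Lett. Math. Phys.} {\bf 40} (1997) 117.
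\item M.Jimbo, H.Konno, S.Odake and J.Shiraishi, {\it Transformation Groups} {\bf 4} (1999) 303, {\it q-alg/9712029}.
\item D.Arnaudon, E.Buffenoir, E.Ragoucy and Ph.Roche, {\it Lett. Math. Phys.} {\bf 44} (1998) 201.
\item H.Konno, Dynamical R matrices of elliptic quantum groups and connection matrices for the q-KZ equations, {\it math/0612558}.
\item P.Etingof and A.Varchenko, {\it Adv. Math.} {\bf 167} (2002) 74.
\item A.Okounkov and A.Smirnov, {\it Invent. Math.} {\bf 229} (2022) 1203.
\item T.Zhu, Quantum dynamical Weyl groups from quantum loop groups of arbitrary shuffle type, {\it arXiv:2606.14262}.
\item S.Khoroshkin and V.Tolstoy, {\it Funct. Anal. Appl.} {\bf 26} (1992) 69; Twisting of quantum (super)algebras, {\it hep-th/9404036}.
\item I.Damiani, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 31} (1998) 493.
\item B.Feigin, M.Jimbo, T.Miwa and E.Mukhin, Finite type modules and Bethe ansatz equations, {\it arXiv:1609.05724}.
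\item A.N.Kirillov and N.Reshetikhin, {\it Comm. Math. Phys.} {\bf 134} (1990) 421; G.Lusztig, {\it Introduction to quantum groups} (Birkh\"auser, 1993), section 37.3.
\item J.C.Jantzen, {\it Lectures on quantum groups} (American Mathematical Society, 1996).
\end{enumerate}
\end{document}
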